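# Proof of a conjecture of Pyatov on the stationary state of the raise and peel model with a wall

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 2004 Pyatov conjectured exact formulas for the stationary state of the raise and peel model, a Markov chain on lattice paths. They express the total weight of the paths with no local minimum below a given level through solutions of a bilinear recurrence, Pascal's hexagon relation. For the model without a wall, the formula was proved by de Gier, Pyatov and Zinn-Justin. We prove it for the model with a wall. We first extend the statement to two walls with arbitrary rates, and then introduce spectral parameters, for which the sum in question factors into two determinants. These are identified by Dodgson condensation. As a consequence, the probability that the $N$ sites farthest from the wall are all joined to it is an explicit product, of order $L^{-N(N+1)/3}$ in a system of size $L$.

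## 1. Introduction

The raise and peel model [4] is the Markov chain generated by the Temperley–Lieb algebra at loop weight 1. Its stationary state belongs to the circle of problems that began with the observations of Razumov and Stroganov [13] on spin chains and alternating sign matrices. Pyatov [12] studied three versions of the model, with no wall, one wall and two walls, which he called A, B and C. From computer data he conjectured formulas for a nested family of partial sums of the stationary weights. Related conjectures were found independently by Mitra, Nienhuis, de Gier and Batchelor [11]. Deformations were studied in [1] and [6].

For model A the formula for the partial sums was proved in [7]. For model B, Zinn-Justin [14] computed the largest sum of the family, which is the total weight. The total weight for model C was treated in [2] and [5]. To our knowledge, the conjecture on the general partial sums of model B has remained open.

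In this paper we prove that conjecture, together with an extension to two walls and arbitrary boundary rates. We use the exchange relations for inhomogeneous loop models, as in [3] and [14], and recover all the weights we need from one extremal weight, as in [6]. The new point is that the partial sums factor when the spectral parameters are grouped in opposite pairs.

## 2. Statement of the conjecture and its generalization

Fix $L\ge2$. A *pattern* is a word of length $L$ in the letters "(" and ")", called *openings* and *closings*. The positions $1,\dots,L$ are the *sites*. Matching parentheses are joined by arcs. An unmatched closing is joined to the left wall, and an unmatched opening to the right wall. A *ballot pattern* is one with no line to the right wall. Let $\tau$ be the pattern consisting of $L$ closings.

For $1\le i<L$, the map $e_i$ joins sites $i$ and $i+1$ by an arc and joins their former partners to each other. Closed loops, and lines with both ends on walls, are discarded. The map $e_0$ turns the first letter into a closing, and $e_L$ turns the last letter into an opening. These maps satisfy
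$$e_i^2=e_i,\qquad e_ie_{i\pm1}e_i=e_i\quad(1\le i<L),\qquad e_ie_j=e_je_i\quad(|i-j|>1).\tag{2.1}$$

Let $a>0$ and $b\ge0$. Consider the Markov chain that applies $e_0$ at rate $a$, $e_L$ at rate $b$, and each other $e_i$ at rate 1. When $b=0$ we restrict it to ballot patterns. Model B is the case $(a,b)=(1,0)$, and model C is the case $(a,b)=(1,1)$.

If the letters at sites $i,i+1$ are ")(", then $e_i$ replaces them by "()" and changes no other letter. We can therefore reach $\tau$ from any pattern by moving the openings one at a time to site 1 and deleting them. So there is a unique stationary distribution $\psi$, and $\psi_\tau>0$.

For $1\le m\le L$, let $\Omega_m$ be the set of ballot patterns in which sites $m+1,\dots,L$ are joined to the left wall. When $b>0$, let also $\Omega_{L+1}$ be the set of all patterns. Put
$$Z_m=\sum_{\alpha\in\Omega_m}\frac{\psi_\alpha}{\psi_\tau}.$$
Read openings as up steps and closings as down steps, with the path ending at height 0. Then for $m\le L$ the set $\Omega_m$ consists of the ballot paths with no local minimum below height $L-m$, apart from the right endpoint.

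*Pascal's hexagon relation* is the recurrence
$$T_{p+1}(L+1)\,T_{p-1}(L-1)=T_{p+1}(L)\,T_{p-1}(L)+T_p(L-1)\,T_p(L+1),\qquad p\ge1.\tag{2.2}$$
Let $T_p(L)$, for $L\ge 2p-1$, be its solution with $T_0(L)=1$, $T_1(L)=L-1$, and $T_p(2p-1)=0$ for $p\ge1$. These numbers are the partial sums of model A [7]. In our indexing, the conjecture for model B reads as follows.

**Conjecture 2.1 (Pyatov [12, §3]).** *If $a=1$ and $b=0$, then for $1\le m\le L$,*
$$Z_m=T_{\lfloor m/2\rfloor}(L+1)\;T_{\lfloor (m-1)/2\rfloor}(L).$$

For example, when $L=4$ the patterns `))))`, `()))`, `)())`, `))()`, `(())`, `()()` have weights proportional to $1,3,8,9,3,9$. So $Z_1,\dots,Z_4$ equal $1\cdot1$, $4\cdot1$, $4\cdot3$, $11\cdot3$.

To state the generalization, put $Q_a(v)=1+(a+1)v+v^2$. For any integer $L$ define
$$T_p(L;a,b)=\det_{1\le i,k\le p}\Big(\text{coefficient of }v^{2k-i}\text{ in }Q_a(v)Q_b(v)(1+v)^{L-2p-3+i+k}\Big),\tag{2.3}$$
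with $T_0(L;a,b)=1$.

**Theorem 2.2.** *Let $a>0$ and $b\ge 0$. Let $1\le m\le L$, or $m=L+1$ and $b>0$. With $p=\lfloor m/2\rfloor$ and $q=\lfloor (m-1)/2\rfloor$, we have*
$$Z_m=a^{-p}\,T_p(L;a,b)\,T_q(L;0,b).\tag{2.4}$$

**Theorem 2.3.** *For all $a$ and $b$, the determinants $T_p(L;a,b)$ satisfy (2.2), and $T_p(L;1,b)=T_p(L+1;0,b)$. Moreover, for $L\ge2p-1$,*
$$T_p(L;0,0)=T_p(L)=\prod_{k=1}^p\rho(k,L-2k),\tag{2.5}$$
*where*
$$\rho(p,d)=\frac{2^{2d/3}\,\Gamma(\frac d3+1)\,\Gamma(p+d+1)\,\Gamma(p+\frac d3+\frac12)}{\Gamma(d+1)\,\Gamma(p+\frac12)\,\Gamma(p+\frac{2d}3+1)}.$$

Conjecture 2.1 follows at once from these two theorems. They also give the following.

**Corollary 2.4.** *In model B, for $0\le N<L$, the stationary probability that the last $N$ sites are all joined to the wall is*
$$P_{L,N}=\prod_{d=1}^N\rho\big(\lfloor (L-d+1)/2\rfloor,\,d\big)^{-1}.$$
*For fixed $N$ and $L\to\infty$,*
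$$P_{L,N}\sim L^{-N(N+1)/3}\prod_{d=1}^N\frac{d!}{\Gamma(1+d/3)}.$$

*Proof.* We have $P_{L,N}=Z_{L-N}/Z_L$. By the two theorems, $Z_m/Z_{m-1}=\rho(\lfloor m/2\rfloor,L-m+1)$. Finally, $\rho(p,d)\sim(2p)^{2d/3}\,\Gamma(1+d/3)/d!$ as $p\to\infty$. $\square$

## 3. A deformation of the stationary state

The material of this section is essentially known [2], [5], [14]. We give proofs in the form we need. Put
$$[x]=\frac{\sin x}{\sin(\pi/3)},\qquad \langle x\rangle=[x+\pi/3],\qquad k(x,y)=\langle x+y\rangle\langle x-y\rangle,\qquad \kappa_a(x)=1-a+a\langle x\rangle^2 .$$
Then $\langle0\rangle=1$, the function $k(x,y)$ is even in $y$, and
$$\langle x\rangle-\langle -x\rangle=[x],\qquad \langle x\rangle^2-\langle -x\rangle^2=[2x],\qquad \langle x\rangle\langle -x\rangle=1-[x]^2.\tag{3.1}$$

The $e_i$ act linearly on the vector space whose basis is the state space. Functions on patterns are regarded as covectors, on which operators act from the right. We write $\delta_\tau$ for the indicator of $\tau$.

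Define $\check R_i(x)=\lambda_i(x)+(1-\lambda_i(x))e_i$, where
$$\lambda_0(x)=\frac{\kappa_a(x)}{\kappa_a(-x)},\qquad \lambda_i(x)=\frac{\langle -x\rangle}{\langle x\rangle}\quad(1\le i<L),\qquad \lambda_L(x)=\frac{\kappa_b(-x)}{\kappa_b(x)}.$$
These operators preserve the sum of the coordinates of a vector. For $1\le i<L$, the coefficient of $e_i$ in $\check R_i(x)$ is $[x]/\langle x\rangle$. The coefficient of $e_0$ in $\check R_0(x)$ is $-a[2x]/\kappa_a(-x)$.

Since $e_i$ is idempotent, $\check R_i(x)\check R_i(-x)=1$. We also have the Yang–Baxter and reflection equations
$$\check R_i(x)\check R_{i+1}(x+y)\check R_i(y)=\check R_{i+1}(y)\check R_i(x+y)\check R_{i+1}(x)\qquad(1\le i<L-1),$$
$$\check R_1(x-y)\check R_0(y)\check R_1(-x-y)\check R_0(x)=\check R_0(x)\check R_1(-x-y)\check R_0(y)\check R_1(x-y),$$
and the mirror image of the latter at the right wall. When expanded using (2.1), the first reduces to the addition formula for the cotangent. The second reduces to the elementary identity
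$$\cot(x+y)\big(u(x)+u(y)\big)+\cot(x-y)\big(u(x)-u(y)\big)=-1/\sqrt3,$$
where $u(x)=(\frac1a-\frac13+\frac13\cos2x)/[2x]$.

Let $\widetilde W$ be the affine Weyl group of type $C_L$, with generators $s_0,\dots,s_L$. It acts on $\theta=(\theta_1,\dots,\theta_L)$ through its finite quotient: $s_0$ negates $\theta_1$, $s_L$ negates $\theta_L$, and the other $s_i$ exchange $\theta_i$ and $\theta_{i+1}$. By the relations above, the rules
$$R_{s_0}(\theta)=\check R_0(\theta_1),\qquad R_{s_i}(\theta)=\check R_i(\theta_i-\theta_{i+1}),\qquad R_{s_L}(\theta)=\check R_L(\theta_L),$$
$$R_{gh}(\theta)=R_g(h\theta)R_h(\theta)\tag{3.2}$$
define an operator $R_g(\theta)$ for each $g\in\widetilde W$.

For any number of variables, put
$$F(\theta_1,\dots,\theta_n)=\prod_{i<j}k(\theta_i,\theta_j)\prod_i\kappa_b(\theta_i).$$

**Lemma 3.1.** *There is a vector $\Psi(\theta)$, analytic near $\theta=0$, such that*
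$$\Psi(0)=\psi/\psi_\tau,\qquad \Psi_\tau(\theta)=F(\theta),\qquad \Psi(g\theta)=R_g(\theta)\Psi(\theta)\quad(g\in\widetilde W).$$

*Proof.* The elements of $\widetilde W$ that act trivially on $\theta$ form an abelian normal subgroup. It contains $t=s_0s_1\cdots s_L\cdots s_1$, and
$$R_t(\theta)=\check R_0(-\theta_1)\,\check R_1(\theta_1+\theta_2)\cdots\check R_{L-1}(\theta_1+\theta_L)\,\check R_L(\theta_1)\,\check R_{L-1}(\theta_1-\theta_L)\cdots\check R_1(\theta_1-\theta_2).$$
This is the identity when $\theta_1=0$, so $(R_t(\theta)-1)/\theta_1$ is analytic near 0. Its value at 0 is $2/\sin(\pi/3)$ times the generator
$$a(e_0-1)+\sum_{i=1}^{L-1}(e_i-1)+b(e_L-1)$$
of the chain, and its column sums always vanish. Hence, near 0, its kernel is a line. This line is spanned by an analytic vector $\psi(\theta)$ with coordinate sum 1, and $\psi(0)=\psi$.

Let $g\in\widetilde W$, and let $\theta$ be small with no zero coordinate. The element $t'=g^{-1}tg$ acts trivially on $\theta$ and commutes with $t$. So $R_{t'}(\theta)$ preserves the line spanned by $\psi(\theta)$. As it preserves coordinate sums, it fixes $\psi(\theta)$. By (3.2), $R_t(g\theta)$ then fixes $R_g(\theta)\psi(\theta)$, and therefore $R_g(\theta)\psi(\theta)=\psi(g\theta)$. By continuity this holds for all small $\theta$.

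For $i\ge1$ the pattern $\tau$ is not in the image of $e_i$, so $\delta_\tau\check R_i(x)=\lambda_i(x)\delta_\tau$. Thus $\psi_\tau(\theta)$ and $F(\theta)$ are multiplied by the same factors under $s_1,\dots,s_L$. These elements already generate all signed permutations of $\theta$, so $\psi_\tau(\theta)/F(\theta)$ is invariant under $\widetilde W$. It does not vanish at 0. Dividing $\psi(\theta)$ by it gives $\Psi$. $\square$

## 4. Two summation formulas

Both formulas of this section rest on one observation. Let $\Lambda_g(\theta)$, indexed by cosets of a subgroup, be a basis of a right module, and suppose that
$$\Lambda_{gh}(\theta)=\Lambda_g(h\theta)R_h(\theta).$$
Suppose also that $y(\theta)=\sum_g c_g(\theta)\Lambda_g(\theta)$ satisfies $y(h\theta)R_h(\theta)=y(\theta)$ for some $h$. Comparing coordinates gives
$$c_{gh}(\theta)=c_g(h\theta).\tag{4.1}$$

Write
$$V(w_1,\dots,w_p)=\prod_{i<j}\langle w_i-w_j\rangle,\qquad P(w_1,\dots,w_p)=\prod_{i<j}\langle w_i-w_j\rangle\langle -w_i-w_j\rangle .$$
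For a function $f$ of one variable, define
$$\Delta_p[f](w_1,\dots,w_p)=\sum_{x_i=\pm w_i}\ \prod_{i=1}^p\frac{f(x_i)}{[2x_i]}\prod_{i<j}\frac{\langle x_i+x_j\rangle}{[x_i+x_j]}.\tag{4.2}$$
The sum runs over the $2^p$ choices of signs, so $\Delta_p[f]$ is even in each variable.

Let $\varphi_p$ be the indicator of the two patterns that have openings at sites $2,\dots,p$ and closings at sites $p+1,\dots,L$, the first letter being arbitrary. Then
$$\varphi_pe_0=\varphi_p,\qquad \varphi_pe_i=0\quad(1\le i<L,\ i\ne p).\tag{4.3}$$

**Proposition 4.1.** *Let $p\ge 1$. Suppose that $2p\le L$, or that $2p=L+1$ and $b>0$. Put $\Phi(w)=\kappa_b(w)\prod_{i>p}k(w,\theta_i)$. Then*
$$\varphi_p\Psi(\theta)=a^{-p}\,P(\theta_1,\dots,\theta_p)\,F(\theta_{p+1},\dots,\theta_L)\,\Delta_p[\kappa_a\Phi](\theta_1,\dots,\theta_p).$$

*Proof.* For $O\subseteq\{1,\dots,p\}$, let $\alpha_O$ be the pattern whose set of openings is $O$. By the hypothesis on $p$, it belongs to the state space and has at most one line to the right wall. Let $\mathcal N$ be the space of covectors supported on these $2^p$ patterns. An opening at a site beyond $p$ is unaffected by $e_0,\dots,e_{p-1}$, so these operators preserve $\mathcal N$.

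Let $|\alpha|$ be the sum of the positions of the openings of $\alpha$. For $0\le i<p$ we claim that $|e_i\alpha_O|\ge|\alpha_O|-1$, with equality only if $e_i$ moves an opening from $i+1$ to $i$, or $i=0$ and an opening is deleted. This is clear for $i=0$, and when the letters at $i,i+1$ are "()" or ")(". If they are "))", an opening is created or moved to the right. If they are "((", the two sites are not both joined to the right wall, so an opening is moved to the right. This proves the claim.

Let $W_p=\langle s_0,\dots,s_{p-1}\rangle$ and $S_p=\langle s_1,\dots,s_{p-1}\rangle$. Below, $V$ and $P$ are evaluated at the first $p$ coordinates. For $g\in W_p$, put
$$\Lambda_g(\theta)=\delta_\tau R_g(\theta)/V(g\theta)\in\mathcal N.$$
This depends only on the coset $S_pg$, because $\delta_\tau\check R_i(x)=\lambda_i(x)\delta_\tau$ for $i\ge 1$.

The cosets are represented by elements $g_O$, defined as follows: for each $i\in O$ in increasing order, apply $s_{i-1},\dots,s_1,s_0$ in turn. This word has length $|\alpha_O|$, and the corresponding word in the $e_i$ takes $\alpha_O$ to $\tau$.

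By the claim, $\delta_\tau R_{g_O}(\theta)$ vanishes on every $\alpha\ne\alpha_O$ with $|\alpha|\ge|\alpha_O|$. Here we use that a step lowering $|\alpha|$ by one can be undone uniquely. Its value on $\alpha_O$ is the product of the coefficients of the $e_i$ in its factors. Hence, for generic $\theta$, the $\Lambda_g(\theta)$ form a basis of $\mathcal N$.

By (4.3), the covector $y(\theta)=\varphi_p/P(\theta)$ satisfies $y(h\theta)R_h(\theta)=y(\theta)$ for all $h\in W_p$. So by (4.1) there is a single function $c$ such that
$$\varphi_p/P(\theta)=\sum_{S_pg}c(g\theta)\,\Lambda_g(\theta).\tag{4.4}$$

Evaluate (4.4) on $\alpha_O$ with $O=\{1,\dots,p\}$. Only $g_O$ contributes. It replaces $\theta_1,\dots,\theta_p$ by $-\theta_p,\dots,-\theta_1$, so $V(g_O\theta)=V(\theta)$. The factors of $R_{g_O}(\theta)$ have arguments $\theta_i$ at the wall and $-\theta_i-\theta_j$ in the bulk. We obtain
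$$\frac1{P(\theta)}=\frac{c(g_O\theta)}{V(\theta)}\prod_{i\le p}\frac{a[-2\theta_i]}{\kappa_a(-\theta_i)}\prod_{i<j\le p}\frac{[-\theta_i-\theta_j]}{\langle-\theta_i-\theta_j\rangle},$$
that is,
$$c(\theta)=\prod_{i\le p}\frac{\kappa_a(\theta_i)}{a[2\theta_i]}\prod_{i<j\le p}\frac1{[\theta_i+\theta_j]}.$$

Now apply (4.4) to $\Psi(\theta)$. By Lemma 3.1 we have $\Lambda_g(\theta)\Psi(\theta)=F(g\theta)/V(g\theta)$, and
$$\frac{F(\theta)}{V(\theta)}=F(\theta_{p+1},\dots,\theta_L)\prod_{i\le p}\Phi(\theta_i)\prod_{i<j\le p}\langle\theta_i+\theta_j\rangle .$$
The result follows. $\square$

The second formula concerns a block of $2q$ consecutive sites, which for the moment we number $1,\dots,2q$. Let
$$C=e_q\,(e_{q-1}e_{q+1})\cdots(e_1e_3\cdots e_{2q-1}).$$
This operator caps off the pairs of sites $(1,2),\dots,(2q-1,2q)$, joining their partners accordingly, and then places $q$ nested arcs on the block.

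**Proposition 4.2.** *Let $\varphi$ be a covector with $\varphi e_i=0$ for $1\le i<2q$, $i\ne q$. Then, for generic small $\xi_1,\dots,\xi_q$,*
$$\varphi\, C\,\Psi(\dots,\xi_1,-\xi_1,\dots,\xi_q,-\xi_q,\dots)=\sum_{x_i=\pm\xi_i}\ \prod_{i\le j}\frac{\langle x_i+x_j\rangle}{[x_i+x_j]}\;\varphi\,\Psi(\dots,-x_1,\dots,-x_q,x_1,\dots,x_q,\dots),$$
*where the coordinates outside the block are held fixed.*

*Proof.* Let $\mathrm{TL}$ be the algebra generated by $e_1,\dots,e_{2q-1}$ subject to (2.1). It has a basis of monomials $e_w$, indexed by the fully commutative permutations $w\in S_{2q}$ [8]. By (2.1), any product of generators equals some $e_w$ obtained from it by commuting and deleting letters.

The right ideal $\mathcal I=\sum_{i\ne q}e_i\mathrm{TL}$ is annihilated by $\varphi$. It is spanned by the $e_w$ with a left descent other than $q$. So $M=\mathrm{TL}/\mathcal I$ has a basis $e_{g_I}$ indexed by the $q$-element subsets $I\subseteq\{1,\dots,2q\}$. Here $g_I$ is the shuffle that moves the coordinates in $I$, in order, to the first $q$ places. We have $C=e_{g_{I_0}}$ for $I_0=\{2,4,\dots,2q\}$.

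The Bruhat order on the $g_I$ is the componentwise order on subsets. Thus, in $M$,
$$R_{g_I}(\theta)=\prod_{\substack{i<j\\ i\notin I,\ j\in I}}\frac{[\theta_i-\theta_j]}{\langle\theta_i-\theta_j\rangle}\;e_{g_I}+\big(\text{terms }e_{g_{I'}}\text{ with }I'<I\big).\tag{4.5}$$

Put $V_2(\theta)=V(\theta_1,\dots,\theta_q)V(\theta_{q+1},\dots,\theta_{2q})$ and $\Lambda_g(\theta)=R_g(\theta)/V_2(g\theta)\in M$. This depends only on the coset $(S_q\times S_q)g$, so we may index it by $I$. Take $\theta=(\xi_1,-\xi_1,\dots,\xi_q,-\xi_q)$. By (4.5) the $\Lambda_I(\theta)$ form a basis of $M$, and
$$C=\sum_{I\le I_0}c_I(\theta)\Lambda_I(\theta),\qquad c_{I_0}(\theta)\Lambda_{I_0}(\theta)=\prod_{i\le j}\frac{\langle\xi_i+\xi_j\rangle}{[\xi_i+\xi_j]}\;R_{g_{I_0}}(\theta).\tag{4.6}$$

We claim that $CR_h(\theta)=C$ for every permutation $h$ that preserves the partition of the block into pairs. This is a form of the boundary state identity of [9].

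For an exchange within a pair, the claim holds because $Ce_{2i-1}=C$. It remains to exchange two adjacent pairs, say the first two, with parameters $(x,-x,y,-y)$. Put $E=e_1e_3$, so that $C=CE$. By (2.1) we have $E\check R_2(z)e_1=E=E\check R_2(z)e_3$. Hence $E\check R_2(z)\check R_1(z')=E\check R_2(z)\check R_3(z')$ for all $z,z'$, and so
$$ER_h(\theta)=E\,\check R_2(x+y)\check R_1(x-y)\check R_3(y-x)\check R_2(-x-y)=E.$$
This proves the claim.

By (4.1), we now have $c_I(\theta)=c_{hI}(h\theta)$ for all such $h$. If $I$ contains both sites of some pair, choose $h$ so that it moves this pair to the end of the block. Then $hI\not\le I_0$, and so $c_I(\theta)=0$.

Each remaining $I$ contains one site of each pair, and is carried to $I_0$ by exchanges within pairs. Its term is therefore obtained from the one in (4.6) by changing the signs of some of the $\xi_i$. Multiplying (4.6) by $\varphi$ on the left and by $\Psi$ on the right gives the formula. $\square$

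## 5. The proof of Theorem 2.2

The case $m=1$ is trivial, so let $m\ge2$. Put $r=p-q\in\{0,1\}$. Let $C$ be the operator of Section 4 for the block of sites $r+1,\dots,r+2q=m-1$, with $C=1$ if $q=0$. The middle bond of this block lies between sites $p$ and $p+1$.

**Lemma 5.1.** *The covector $\varphi_pC$ is the indicator of $\Omega_m$.*

*Proof.* The pattern $C\alpha$ has nested arcs on the block. So $\varphi_p(C\alpha)=1$ if and only if $C\alpha$ has no opening at the sites $m,\dots,L$. For $m=L+1$ there is nothing more to prove, so let $m\le L$.

If $\alpha\in\Omega_m$, then in $C\alpha$ the sites beyond $m$ are still joined to the left wall, and no line goes to the right wall. Hence there is no such opening.

Conversely, let $\alpha\notin\Omega_m$. An opening of $\alpha$ at a site $\ge m$ survives in $C\alpha$, so assume there is none. Then some line of $\alpha$ leads from a site $i<m$ to a site beyond $m$ or to the right wall. Take the innermost such line.

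The sites $i+1,\dots,m$ are matched among themselves in $\alpha$, so $i\equiv m\pmod 2$. It follows that the caps of $C$ match the sites $i,\dots,m-1$ among themselves. The line from site $m$ must therefore leave this interval through site $i$. So $m$ is an opening of $C\alpha$. $\square$

Next we evaluate (4.2) at the origin. Put
$$\sigma=[w]^2,\qquad X=[w]\langle w\rangle,\qquad Y=\langle-w\rangle^2.$$
By (3.1), $X=1-Y$ and $\langle w\rangle^2Y=(1-\sigma)^2$.

Fix an even analytic function $z=\sigma+O(\sigma^2)$. For $g$ analytic near 0, let $\ell_k(g)$ be the coefficient of $z^k$ in the even function $(g(w)-g(-w))/[2w]$.

**Lemma 5.2.** *Let $f$ be analytic near $0$.*

(a) *The function $\Delta_p[f]$ is analytic near $0$, jointly with any parameters on which $f$ depends analytically. For any choice of $z$, its value at $0$ is*
$$D_p[f]:=\det_{0\le i,k<p}\big(\ell_k(fX^i)\big).$$
*This value is unchanged if $f$ is multiplied by an even function equal to $1$ at $0$.*

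(b) *We have $D_p\big[\kappa_a\kappa_b\langle w\rangle^{2(L-p)}\big]=T_p(L;a,b)$ and*
$$D_p\big[\langle w\rangle^{2(L-p)}\big]=\det_{1\le i,k\le p}\binom{L-2p-1+i+k}{2k-i}.\tag{5.1}$$

*Proof.* (a) We have $\langle x+y\rangle[x-y]=X(x)-X(y)$ and $[x+y][x-y]=\sigma(x)-\sigma(y)$. So the product over $i<j$ in (4.2) is a quotient of two Vandermonde determinants, whose denominator does not depend on the signs. Summing over the signs gives
$$\Delta_p[f]=\frac{\det\big(G_i(w_j)\big)}{\det\big(\sigma(w_j)^i\big)},\qquad G_i(w)=\frac{(fX^i)(w)-(fX^i)(-w)}{[2w]},$$
where $0\le i<p$ and $1\le j\le p$.

Each $G_i$ is an analytic function of $\sigma$. The quotient is therefore analytic, and its value at 0 is the determinant of the Taylor coefficients of the $G_i$ in $\sigma$. Passing from $\sigma$ to $z$ changes this matrix by a unitriangular factor. So does multiplying $f$ by an even function equal to 1 at 0.

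(b) Put $v=\langle w\rangle/\langle-w\rangle-1$ and $\bar v=v(-w)$, and choose $z=\sigma/(1-\sigma)$. By (3.1), we have $z=v^2/(1+v)$ and $X/Y=v(1+v)$, and
$$\frac{\langle w\rangle^2}{1-\sigma}=1+v,\qquad \frac{Y}{1-\sigma}=\frac1{1+v},\qquad \frac{\kappa_a(w)}{1-\sigma}=\frac{Q_a(v)}{1+v},\qquad \frac{[2w]}{1-\sigma}=v-\bar v.$$

Replace $X^i$ by $X^iY^{p-1-i}$, which is a unitriangular change, and discard the common powers of $1-\sigma$. The entry $(i,k)$ becomes the coefficient of $z^k$ in $(h_i(v)-h_i(\bar v))/(v-\bar v)$, where
$$h_i(v)=Q_a(v)Q_b(v)\,v^i(1+v)^{L-2p-1+i}.$$

For any power series $h$, the coefficient of $z^k$ in $(h(v)-h(\bar v))/(v-\bar v)$ equals the coefficient of $v^{2k+1}$ in $(1+v)^kh(v)$. Indeed, it suffices to check this for $h=z^j$ and $h=vz^j$, where both sides equal $0$ and $\delta_{jk}$, respectively. Shifting both indices by one gives (2.3). The same calculation without the factors $\kappa_a\kappa_b$ gives (5.1). $\square$

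*Proof of Theorem 2.2.* Let $\theta(\xi)$ have the coordinates $\xi_1,-\xi_1,\dots,\xi_q,-\xi_q$ on the block, and 0 elsewhere. Put
$$Z_m(\xi)=\varphi_p\,C\,\Psi(\theta(\xi)).$$
By Lemmas 3.1 and 5.1, this is analytic near 0 and $Z_m(0)=Z_m$.

By (4.3), Proposition 4.2 applies. It expresses $Z_m(\xi)$ through the values of $\varphi_p\Psi$ at the points
$$(0^r,\,-x_1,\dots,-x_q,\ x_1,\dots,x_q,\ 0^{L-m+1}),\qquad x_i=\pm\xi_i,$$
where $0^n$ stands for $n$ zeros. These values are given by Proposition 4.1, which extends to such points by continuity.

Since $k$ is even in its second argument, the function $\Phi$ is the same for all choices of signs:
$$\Phi(w)=\kappa_b(w)\,\langle w\rangle^{2(L-m+1)}\prod_{j=1}^qk(w,\xi_j).$$
Since $\Delta_p$ is even in each variable, the factor $a^{-p}\Delta_p[\kappa_a\Phi](0^r,\xi)$ is common to all terms.

The other two factors of Proposition 4.1 are
$$P(0^r,-x_1,\dots,-x_q)=\prod_i\langle x_i\rangle^{2r}\prod_{i<j}k(x_j,x_i),$$
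$$F(x_1,\dots,x_q,0^{L-m+1})=\prod_i\kappa_b(x_i)\langle x_i\rangle^{2(L-m+1)}\prod_{i<j}k(x_i,x_j).$$
Multiply them by the factors $\langle 2x_i\rangle=k(x_i,x_i)$ from Proposition 4.2. The product is $\prod_i\langle x_i\rangle^{2r}\Phi(x_i)$. The remaining sum is therefore again of the form (4.2), and we obtain
$$Z_m(\xi)=a^{-p}\;\Delta_p[\kappa_a\Phi](0^r,\xi)\;\Delta_q\big[\langle w\rangle^{2r}\Phi\big](\xi).\tag{5.2}$$

At $\xi=0$ we have $\Phi(w)=\kappa_b(w)\langle w\rangle^{2(L-p)}$, because $m=p+q+1$. Also $L-p+r=L-q$ and $\kappa_0=1$. By Lemma 5.2, equation (5.2) at $\xi=0$ is (2.4). $\square$

## 6. The proof of Theorem 2.3

The identity $T_p(L;1,b)=T_p(L+1;0,b)$ follows from Lemma 5.2(b), since $\kappa_1=\langle w\rangle^2$ and $\kappa_0=1$. We prove the recurrence for an arbitrary function $f$. For model A, condensation was used to a similar end in [7].

**Lemma 6.1.** *If $f$ is analytic near $0$ and $f(0)=1$, then for $p\ge1$,*
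$$D_{p+1}[f]\,D_{p-1}[f]=D_{p+1}[fY]\,D_{p-1}[f/Y]+D_p[fY]\,D_p[f/Y].\tag{6.1}$$

*Proof.* Choose $z=\sigma(1-\sigma)^2$, which equals $X^2Y$. Then $\ell_0(fX)=1$, and for $i\ge0$ and $k\ge1$,
$$\ell_0(fX^{i+2})=0,\qquad \ell_k(fX^{i+2})=\ell_{k-1}\big((f/Y)X^i\big).\tag{6.2}$$

For a function $g$, let $B_n[g]$ be the square matrix with columns indexed by $0\le i\le n$, whose rows are $(\ell_k(gX^i))_i$ for $0\le k<n$, followed by a row of ones. Subtract from each column except the last the one to its right. Since $1-X=Y$, this shows that
$$\det B_n[g]=D_n[gY].\tag{6.3}$$

We apply the Desnanot–Jacobi identity to $B_{p+1}[f]$, using its last two rows and its first and last columns. The whole determinant is $D_{p+1}[fY]$. When the first column is deleted, the first row becomes $(1,0,\dots,0)$. Using (6.2) and (6.3), the five minors are as follows.

| Rows deleted | Columns deleted | Minor |
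|---|---|---|
| next to last | first | $D_{p-1}[f]$ |
| last | last | $D_{p+1}[f]$ |
| next to last | last | $D_p[fY]$ |
| last | first | $D_p[f/Y]$ |
| both | both | $D_{p-1}[f/Y]$ |

The identity therefore reads
$$D_{p+1}[fY]\,D_{p-1}[f/Y]=D_{p-1}[f]\,D_{p+1}[f]-D_p[fY]\,D_p[f/Y],$$
which is (6.1). $\square$

Take $f=\kappa_a\kappa_b\langle w\rangle^{2(L-p)}$. The function $\langle w\rangle^2Y$ is even and equals 1 at 0. So, by Lemma 5.2(a), multiplying $f$ by $Y^{\pm1}$ has the same effect as multiplying it by $\langle w\rangle^{\mp2}$. By Lemma 5.2(b), equation (6.1) becomes (2.2).

It remains to prove (2.5). The determinant (5.1) is one evaluated by Mills, Robbins and Rumsey [10], but we verify directly the form we need. By (5.1), $T_1(L;0,0)=L-1$. Also $T_p(2p-1;0,0)=0$ for $p\ge1$, because the row $i=1$ vanishes.

Let $\widetilde T_p(L)$ be the product in (2.5), regarded as a meromorphic function of $L$, and put $\widetilde T_{-1}=1$. The duplication formula gives $\rho(0,d)=1$, and directly from the definition,
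$$\frac{\rho(p+1,d)}{\rho(p,d)}=\frac{(p+d+1)(6p+2d+3)}{(2p+1)(3p+2d+3)},\tag{6.4}$$
$$\frac{\rho(p-1,d+3)}{\rho(p,d)}=\frac{2(2p-1)(p+d+1)(p+d+2)}{(d+1)(d+2)(3p+2d+3)}.\tag{6.5}$$
In particular, $\widetilde T_1(L)=L-1$. Since $\rho(p,-1)=0$ for $p\ge1$, we also have $\widetilde T_p(2p-1)=0$.

Write $d=L-2p$ and
$$\gamma_p=\frac{(d-1)(2L+1)}{(2p+1)(3p+2d+1)}.$$
By (6.4),
$$\frac{\widetilde T_{p+1}(L+1)\,\widetilde T_{p-1}(L-1)}{\widetilde T_p(L-1)\,\widetilde T_p(L+1)}=\frac{\rho(p+1,d-1)}{\rho(p,d-1)}=1+\gamma_p .$$
So $\widetilde T$ satisfies (2.2), provided that
$$\frac{\widetilde T_{p+1}(L)\,\widetilde T_{p-1}(L)}{\widetilde T_p(L-1)\,\widetilde T_p(L+1)}=\gamma_p .\tag{6.6}$$

For $p=0$, both sides of (6.6) equal $L-1$. In passing from $p-1$ to $p$ with $L$ fixed, the left side is multiplied by
$$\frac{\rho(p-1,d+2)\,\rho(p+1,d-2)}{\rho(p,d-1)\,\rho(p,d+1)}=\frac{(2p-1)(d-1)(3p+2d+2)}{(2p+1)(d+1)(3p+2d+1)},$$
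where we used (6.5) twice. This is $\gamma_p/\gamma_{p-1}$, so (6.6) holds for all $p$.

Thus $\widetilde T_p(L)$ and $T_p(L;0,0)$ satisfy the same recurrence and the same initial conditions. For $L\ge2p+1$, the coefficient $\widetilde T_{p-1}(L-1)$ of the new term in (2.2) is positive. Induction on $p$, and for each $p$ on $L$, now gives (2.5). This completes the proof of Theorem 2.3, and with it the proof of Conjecture 2.1. $\square$

## 7. Concluding remarks

Theorem 2.2 determines the stationary probability of each set $\Omega_m$, for one or two walls and all boundary rates. For $a=b=1$, it shows that the sums $Z_m$ of model C in size $L$ equal those of model B in size $L+1$. The case $m=L+1$ is the relation between the total weights in [12, Conjecture 2], with $\tau$ as the reference configuration. We have not addressed the conjectures of [12] on the largest individual weights.

The exponent $N(N+1)/3$ in Corollary 2.4 is twice the half-plane $N$-arm exponent of critical percolation. This is the value one expects at a right-angled corner.

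Finally, Conjecture 2.1 says that a probability in model B is the product of two probabilities in model A, in sizes $L$ and $L+1$. In our proof the factorization (5.2) comes from the evenness of $k(x,y)$ in $y$. We do not know a pair of independent events that accounts for it.
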